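# Separate continuity of convolution and the SIN property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pachl and Steprāns proved that convolution on $\mathrm{LUC}(G)^*$ is jointly continuous in the UEB topology exactly when $G$ is a SIN group. We determine, for all topological groups, when it is separately continuous. For a class containing all non-archimedean, almost metrizable and pro-Lie groups and their products, "jointly" can be weakened to "separately" in their theorem. In general it cannot: we construct in ZFC a complete non-SIN group with separately continuous convolution, which answers their closing question. For one explicit countable group, separate continuity is independent of ZFC.

## 1. Introduction

Groups are Hausdorff, scalars are real, and "neighbourhood" means neighbourhood of the identity $e$. Let $\mathrm{LUC}(G)$ be the space of bounded right uniformly continuous functions on $G$. Convolution on its dual is defined by
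$$(n\bullet f)(x)=n\big(y\mapsto f(xy)\big),\qquad (m\star n)(f)=m(n\bullet f).$$

A *length* is a bounded continuous function $\ell:G\to[0,\infty)$ with $\ell(e)=0$, $\ell(x^{-1})=\ell(x)$ and $\ell(xy)\le\ell(x)+\ell(y)$. Put
$$B(\ell)=\{f:G\to[-1,1]\ :\ |f(x)-f(y)|\le \ell(xy^{-1})\},\qquad \|n\|_\ell=\sup_{f\in B(\ell)}n(f).$$
These seminorms define the *UEB topology*. Each ultrafilter $p$ on the set $G$ gives a functional $f\mapsto\lim_p f$, also written $p$. With the weak\* topology these functionals form the compactification $G^{\mathrm{LUC}}$. It contains the right completion $\widehat G$ of $G$.

### Known results

Neufang, Pachl and Salmi [NPS] proved that for SIN groups convolution is jointly UEB continuous on bounded sets. The main theorem of Pachl and Steprāns [PS, Theorem 3.2] says that joint UEB continuity on $\mathrm{LUC}(G)^*$, on the Radon measures, or on the finitely supported measures is equivalent to the SIN property.

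For separate continuity, the best result I know is in [PS, §4], which extends work of Lau and Pym [LP]. If $G$ has a locally compact or metrizable non-SIN subgroup, then

> **(Q)** for some $p\in G^{\mathrm{LUC}}$, the map $x\mapsto p\star x$ from $\widehat G$ to $G^{\mathrm{LUC}}$ is discontinuous,

and so convolution is not separately UEB continuous. The paper [PS] ends by asking whether (Q) holds for every non-SIN group.

Peng, Xie and Yang [PXY] recently solved Itzkowitz's problem: if the bounded left and right uniformly continuous functions coincide, then $G$ is SIN. Their hypothesis amounts to *joint* continuity of $G^{\mathrm{LUC}}\times G\to G^{\mathrm{LUC}}$, so their theorem does not decide the question. We do not use it.

### New results

A *weight* is a finitely supported nonnegative measure, and $\mathrm{Prob}(A)$ is the set of weights of mass $1$ supported in $A$. For a neighbourhood $U$ and $v\in G$, put
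$$X_U(v)=\{x\in G: xvx^{-1}\notin U\}.$$

**Definition.** $G$ is *SIN on average* if for every neighbourhood $U$ and every ultrafilter $p$ on $G$ there is a length $\theta$ such that for each $A\in p$ some $\sigma\in\mathrm{Prob}(A)$ satisfies
$$\sigma(X_U(v))\le\theta(v)\qquad\text{for all }v\in G.\tag{$*$}$$

By comparison, $G$ is SIN exactly when for each $U$ there is $\theta$ such that $(*)$ holds for every $\sigma\in\mathrm{Prob}(G)$.

**Theorem A.** *For every topological group $G$ the following are equivalent.*

- (a) *Convolution on $\mathrm{LUC}(G)^*$ is separately UEB continuous.*
- (b) *It is jointly UEB continuous on norm-bounded sets.*
- (c) *For each $p\in G^{\mathrm{LUC}}$, the restriction of $n\mapsto p\star n$ to the unit ball is UEB continuous at $0$.*
- (d) *$G$ is SIN on average.*

Let $\mathcal P$ be the class of groups $G$ having a downward directed family $\mathcal H$ of subgroups such that every neighbourhood contains some $H\in\mathcal H$, and each coset space $G/H$ is first countable. This class contains:

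- metrizable groups (take $H=\{e\}$);
- non-archimedean groups (take the open subgroups);
- pro-Lie groups;
- almost metrizable groups, in particular locally compact and Čech-complete groups (take the compact subgroups of countable character; see [AT, §4.3]).

It is also closed under arbitrary products. The next theorem strengthens the main theorem of [PS].

**Theorem B.**

1. *A group $G\in\mathcal P$ is SIN if and only if convolution on $\mathrm{LUC}(G)^*$ is separately UEB continuous. Thus for these groups each of (a)–(c) implies joint continuity on the whole space.*
2. *An arbitrary group $G$ is SIN if and only if convolution on $\mathrm{LUC}(G^\omega_\square)^*$ is separately UEB continuous, where $G^\omega_\square$ is the countable power with the box topology.*

Condition (d) passes to subgroups, so separate continuity fails whenever $G$ has a non-SIN subgroup in $\mathcal P$. An example not covered by [PS] is $\mathrm{Sym}(\omega_1)$ with the pointwise stabilizers of countable sets as basic neighbourhoods. It is non-archimedean and not SIN. Its $G_\delta$ sets are open, so its metrizable and locally compact subgroups are all discrete.

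Some hypothesis is needed in Theorem B(1).

**Theorem C.** *There is a complete non-SIN group of cardinality $\aleph_2$ that satisfies (a)–(d). In particular (Q) fails for it.*

**Theorem D.** *There is an explicit countable non-SIN group that satisfies (a)–(d) if and only if there are no rapid ultrafilters. For this group, separate continuity of convolution is therefore independent of ZFC.*

In §5.3 we also give, in ZFC, a countable non-SIN group in $\mathcal P$ for which (Q) fails. So Theorem B(1) cannot be obtained by extending (Q).

## 2. Preliminaries

Every neighbourhood contains $\{\ell<1\}$ for some length $\ell\le1$. Every bounded, right uniformly equicontinuous set of functions lies in a multiple of some $B(\ell)$ [P2, Lemma 3.3]. Since $B(\ell)\subseteq 2B(\min(\ell,1))$, the lengths $\ell\le1$ suffice to define the UEB topology.

Write $\ell_x(v)=\ell(xvx^{-1})$; this is again a length. For a weight $\sigma$, write $\sigma(\varphi)=\sum_x\sigma(x)\varphi(x)$.

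If $f\in B(\ell)$, then $n\bullet f\in\|n\|B(\ell)$. Hence
$$\|m\star n\|_\ell\le\|m\|_\ell\,\|n\|,\tag{1}$$
and convolution is always UEB continuous in its first variable.

The first lemma replaces a weight of arbitrarily large mass by a probability. Its proof uses the first-passage argument behind Ottaviani's inequality.

**Lemma 1.** *Let $c$ be a weight on $G$. There is $\rho\in\mathrm{Prob}(\langle\operatorname{supp}c\rangle)$ such that for every length $\lambda$ and every $\varepsilon>0$,*
$$\rho(\lambda)\le2c(\lambda),\qquad\text{and}\qquad c\{\lambda\ge\varepsilon\}\ge1\ \Longrightarrow\ \rho(\lambda)\ge\varepsilon/48 .$$

*Proof.* Choose a positive integer $T\ge c(G)$. Let $g_1,g_2,\dots$ be independent with law $c/T+(1-c(G)/T)\delta_e$. Put $S_0=e$ and $S_j=g_1\cdots g_j$. Let $\rho$ be the average of the laws of $S_1,\dots,S_{2T}$.

With $a_j=\mathbb E\lambda(S_j)$ we have $a_j\le jc(\lambda)/T$, which gives the first assertion.

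For $0\le k\le T$ and $1\le j\le T$, the triangle inequality gives $a_k\le a_{k+j}+a_j$. Averaging over $j$ gives $a_k\le4\rho(\lambda)$. Therefore
$$\mathbb P\big(\lambda(S_k)\ge\varepsilon/4\big)\le b:=16\rho(\lambda)/\varepsilon\qquad(0\le k\le T).$$

Suppose $c\{\lambda\ge\varepsilon\}\ge1$. With probability at least $1-(1-1/T)^T\ge1/2$, one of $g_1,\dots,g_T$ has $\lambda\ge\varepsilon$. In that case $\lambda(S_k)\ge\varepsilon/2$ for some $k\le T$.

Condition on $k$ being the first time with $\lambda(S_k)\ge\varepsilon/2$. The product $g_{k+1}\cdots g_T$ is independent of this event and has $\lambda<\varepsilon/4$ with probability at least $1-b$. When it does, $\lambda(S_T)\ge\varepsilon/4$. Thus $b\ge(1-b)/2$, so $b\ge1/3$. ∎

The next lemma is the metric Neumann lemma of Conant and Hanson [CH], with the same induction applied to infinite sets $S$.

**Lemma 2.** *Let $\Delta$ be a right-invariant pseudometric on $G$, let $N\subseteq G$ be infinite with mutual distances at least $1/4$, and let $0<\eta\le1/16$. If $K\subseteq G$ is finite and $S\subseteq G$ has $|S|<|N|$, then $\Delta(Ky,S)\ge\eta$ for some $y\in G$.*

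*Proof.* We induct on $|K|$, for all $S$ simultaneously. The empty case is trivial. Write $K=K'\cup\{a\}$ with $a\notin K'$.

Each point of $S$ is at distance less than $1/8$ from at most one point of $N$. So after a right translation of $K$ we may assume $\Delta(a,S)\ge1/8$. By induction there is $y$ with $\Delta(K'y,\,S\cup Sa^{-1}S)\ge\eta$. If $\Delta(ay,S)\ge\eta$, we are done.

Otherwise $\Delta(ay,s)<\eta$ for some $s\in S$. Put $y'=ys^{-1}a$. Then $\Delta(ay',a)<\eta$, so $\Delta(ay',S)\ge 1/8-\eta\ge\eta$. Also $\Delta(K'y',S)=\Delta(K'y,Sa^{-1}s)\ge\eta$. ∎

The third lemma is a weighted form of the majority colouring argument of [KOSZW].

**Lemma 3.** *Let $F$ be finite and $\kappa:F\times F\to[0,\infty)$. There is a $4$-colouring of $F$ such that, whenever $x$ lies in the colour class $C$,*
$$\sum_{x'\in C\setminus\{x\}}\kappa(x,x')\le\frac12\sum_{x'\in F\setminus\{x\}}\kappa(x,x').$$

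*Proof.* Order $F$. Colour it greedily with two colours so that, for each $x$, at most half of the total of $\kappa(x,\cdot)$ on earlier points falls on points of the colour of $x$. Do the same for the reverse order, and take pairs of colours. ∎

The last lemma is a standard type of argument from the theory of mixed topologies.

**Lemma 4.** *Let $q$ be a seminorm on $\mathrm{LUC}(G)^*$. Suppose that for each $\varepsilon>0$ there are $C$ and a length $\theta$ with $q\le C\|\cdot\|_\theta+\varepsilon\|\cdot\|$. Then $q$ is UEB continuous.*

*Proof.* For $k\ge0$ choose $C_k,\theta_k$ for $\varepsilon=2^{-k}$. Put
$$D_k=C_kB(\theta_k),\qquad R_k=\{f\in D_k+D_{k+1}:\|f\|\le2^{2-k}\},$$
and let $R=\bigcup_k(D_0+R_0+\dots+R_k)$. Each summand is uniformly equicontinuous and the norm bounds are summable, so $R$ is bounded and uniformly equicontinuous. Below, bars denote weak\* closures in $\mathrm{LUC}(G)^{**}$.

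Let $\xi$ be a linear functional with $|\xi|\le q$. By the Hahn–Banach theorem there are $\xi_k$ with $|\xi_k|\le C_k\|\cdot\|_{\theta_k}$ and $\|\xi-\xi_k\|\le2^{-k}$. By the bipolar theorem, $\xi_k\in\overline{D_k}$.

Thus $\xi_{k+1}-\xi_k$ is the weak\* limit of a net $(d_i)$ in $D_k+D_{k+1}$. By Goldstine's theorem it is also the limit of a net $(b_i)$ in $\mathrm{LUC}(G)$ with $\|b_i\|\le2^{1-k}$, and we may use the same index set. Then $d_i-b_i\to0$ weakly. By Mazur's theorem, every tail of $(d_i)$ has a convex combination of norm at most $2^{2-k}$. Hence $\xi_{k+1}-\xi_k\in\overline{R_k}$.

It follows that every $\xi_k$, and so $\xi$, lies in $\overline R$. Taking the supremum over $\xi$ gives $q(n)\le\sup_{f\in R}|n(f)|$. ∎

## 3. Proof of Theorem A

By (1),
$$\|m\star n-m_0\star n_0\|_\ell\le\|m-m_0\|_\ell\|n\|+\|m_0\star(n-n_0)\|_\ell ,$$
so (a) implies (b). Clearly (b) implies (c).

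### (c) implies (d)

Suppose that the definition fails for $U$ and $p$. Choose a length $\ell\le1$ with $\{\ell<1\}\subseteq U$. Put $\Delta(x,y)=\ell(xy^{-1})$ and $\eta=1/200$. Then $\ell_x(v)=\Delta(xv,x)$, and so $|\ell_x-\ell_{x'}|\le2\Delta(x,x')$.

Let $N$ be a maximal set with mutual distances at least $1/4$. Choose $\pi:G\to N$ with $\Delta(x,\pi x)<1/4$. Then
$$x\in X_U(v)\ \Longrightarrow\ \ell_{\pi x}(v)\ge1/2.\tag{2}$$
The set $N$ is infinite, since otherwise $\theta=2\sum_{z\in N}\ell_z$ would satisfy $(*)$ for every $\sigma$. Let $p'$ be the image ultrafilter $\pi(p)$.

Fix a length $\theta$ and an integer $k\ge1$. We shall find $n$ with
$$\|n\|\le2,\qquad\|n\|_\theta\le2/k,\qquad\|p'\star n\|_{\ell/\eta}\ge\eta/2.\tag{3}$$
Since $p'$, $\ell$ and $\eta$ do not depend on $\theta$ or $k$, the functionals $n/2$ then contradict (c).

*Step 1: small random elements that move given points.* Some $A_0\in p$ carries no probability satisfying $(*)$ for the length $k\theta$. Put $A=\pi(A_0)\in p'$. Lifting probabilities from $A$ to $A_0$ and using (2), we see that for each $\sigma\in\mathrm{Prob}(A)$ there is $v$ with
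$$\sigma\{x:\ell_x(v)\ge1/2\}>k\theta(v).$$

Let $F\subseteq A$ be finite and nonempty. By compactness, finitely many $v$ suffice for all $\sigma\in\mathrm{Prob}(F)$. The minimax theorem for matrices then gives a weight $c$ with
$$c\{v:\ell_x(v)\ge1/2\}>k\,c(\theta)\qquad(x\in F).$$
Rescale $c$ so that the least of the left-hand sides is $1$. Lemma 1 gives $\rho_F\in\mathrm{Prob}(G)$ with $\rho_F(\theta)\le2/k$ and $\rho_F(\ell_x)\ge1/96$ for $x\in F$. Since $\ell\le1$ and $1/96>2\eta$,
$$\rho_F\{u:\Delta(xu,x)\ge\eta\}\ge\eta\qquad(x\in F).\tag{4}$$

*Step 2: colouring.* For fixed $x\in F$, the sets $\{u:\Delta(xu,x')<\eta\}$, $x'\in F$, are pairwise disjoint. Let $\kappa(x,x')$ be their $\rho_F$-measures, and colour $F$ by Lemma 3. By (4), for $x$ in a colour class $C$ we have
$$\rho_F\{u:\Delta(xu,C)\ge\eta\}\ge\tfrac12\big(1-\kappa(x,x)\big)\ge\eta/2.\tag{5}$$

Let $\mathcal U$ be an ultrafilter on the nonempty finite subsets of $A$ that contains $\{F:x\in F\}$ for each $x\in A$. Each $x\in A$ receives the same colour in $\mathcal U$-almost all $F$. For one of the four colours, the set $A'$ of points with that limiting colour belongs to $p'$. Let $C_F$ be the class of that colour in $F$. Then each $x\in A'$ lies in $C_F$ for $\mathcal U$-almost all $F$.

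*Step 3: the test function.* As in [FN, P1], we place finite configurations on separated right translates. Put $K_F=F\cup F\cdot\operatorname{supp}\rho_F$. There are at most $|N|$ sets $F$. A recursion of length at most $|N|$, using Lemma 2, gives elements $y_F$ such that the sets $K_Fy_F$ are at mutual distance at least $\eta$. Define
$$Y=\bigcup_FC_Fy_F,\qquad f(z)=\min\big(1,\Delta(z,Y)/\eta\big),\qquad n_F=\sum_u\rho_F(u)\,(\delta_{uy_F}-\delta_{y_F}).$$
Then $f\in B(\ell/\eta)$, $\|n_F\|\le2$ and $\|n_F\|_\theta\le\rho_F(\theta)\le2/k$.

Let $x\in C_F$. Then $f(xy_F)=0$. Also $f(xuy_F)=1$ whenever $u\in\operatorname{supp}\rho_F$ and $\Delta(xu,C_F)\ge\eta$. Since $f\ge0$, (5) gives $(n_F\bullet f)(x)\ge\eta/2$.

Let $n$ be the weak\* limit of the $n_F$ along $\mathcal U$. Both upper bounds in (3) pass to the limit. Moreover $n\bullet f\ge\eta/2$ on $A'$, so $(p'\star n)(f)\ge\eta/2$. This proves (3).

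### (d) implies (a)

Fix a neighbourhood $U$. Call a weight *$\theta$-admissible* if it has mass at most $1$ and satisfies $(*)$. Put
$$\nu_\theta(A)=\sup\{\sigma(A):\sigma\text{ is $\theta$-admissible}\}.$$
This set function is monotone and countably subadditive. If $\theta'\ge t\theta$ with $0<t\le1$, then $\nu_{\theta'}\ge t\nu_\theta$. A *mean* is a finitely additive probability defined on all subsets of $G$.

**Lemma 5.** *Let $G$ be SIN on average and let $m$ be a mean. There is a length $\theta$ such that $m(A)\to0$ as $\nu_\theta(A)\to0$.*

*Proof.* Put
$$\alpha(\theta)=\inf_{\delta>0}\ \sup\{m(A):\nu_\theta(A)<\delta\}.$$
If $\theta'$ dominates a positive multiple of $\theta$, then $\alpha(\theta')\le\alpha(\theta)$. For any sequence of lengths, a suitably weighted sum is a length dominating a positive multiple of each. Hence $\alpha$ attains its minimum $\alpha_0$ at some $\theta_0$. Suppose $\alpha_0>0$.

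For each $\theta\ge\theta_0$ choose sets $Z_j$ with $\nu_\theta(Z_j)<2^{-j}$ and $m(Z_j)>\alpha_0-2^{-j}$. The sets $A^\theta_k=\bigcup_{j\ge k}Z_j$ decrease in $k$ and satisfy
$$\nu_\theta(A_k^\theta)\to0,\qquad m(A_k^\theta)\ge\alpha_0 .$$
Since $\nu_{\theta_0}(A_k^{\theta_0}\cup A_k^\theta)\to0$, we have $\limsup_k m(A_k^{\theta_0}\cup A_k^\theta)\le\alpha_0$. Therefore $m(A_k^{\theta_0}\setminus A_k^\theta)\to0$.

So for finitely many lengths $\theta_i\ge\theta_0$ and all large $k$, the set $\bigcap_iA_k^{\theta_i}$ has positive measure. Hence one ultrafilter $p$ contains all the sets $A_k^\theta$. By hypothesis there is $\theta$ with $\nu_\theta(A)=1$ for all $A\in p$, and we may enlarge it so that $\theta\ge\theta_0$. This contradicts $\nu_\theta(A_k^\theta)\to0$. ∎

Every element of $\mathrm{LUC}(G)^*$ extends to $\ell_\infty(G)$, and so is a linear combination of restrictions of means. By (1), it suffices to prove that $n\mapsto\|m\star n\|_\ell$ is UEB continuous for each mean $m$ and each length $\ell\le1$.

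Let $\varepsilon>0$ and $U=\{\ell<\varepsilon\}$. By Lemma 5 there are $\theta$ and $\delta>0$ such that $\nu_\theta(A)<\delta$ implies $m(A)<\varepsilon$. Fix $n\in\mathrm{LUC}(G)^*$ and $f\in B(\ell)$, and put $\varphi=|n\bullet f|\le\|n\|$.

For a $\theta$-admissible weight $\sigma$, define
$$g(y)=\sum_x\sigma(x)\operatorname{sgn}\big((n\bullet f)(x)\big)f(xy).$$
Then $n(g)=\sigma(\varphi)$, $|g|\le1$, and
$$|g(y)-g(z)|\le\sum_x\sigma(x)\ell_x(yz^{-1})\le\varepsilon\sigma(G)+\theta(yz^{-1}).$$
So the function $y\mapsto\inf_z\big(g(z)+\theta(yz^{-1})\big)$, which lies in $B(\theta)$, is uniformly within $\varepsilon\sigma(G)$ of $g$. Consequently
$$\sigma(\varphi)\le\|n\|_\theta+\varepsilon\sigma(G)\|n\|.\tag{6}$$

Let $t>\|n\|_\theta/\delta$ and $A=\{\varphi\ge\varepsilon\|n\|+t\}$. The restriction of an admissible $\sigma$ to $A$ is admissible, so (6) gives $t\sigma(A)\le\|n\|_\theta$. Hence $\nu_\theta(A)<\delta$, so $m(A)<\varepsilon$ and $m(\varphi)\le t+2\varepsilon\|n\|$. Taking the infimum over $t$ and the supremum over $f$, we get
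$$\|m\star n\|_\ell\le\delta^{-1}\|n\|_\theta+2\varepsilon\|n\|.$$
Lemma 4 completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

SIN groups are SIN on average, and box powers of SIN groups are SIN. By Theorem A, it remains in each part to deduce that $G$ is SIN from the averaged condition. Joint continuity in part 1 then follows from [PS, Theorem 3.2].

**Part 1.** Let $G\in\mathcal P$ be SIN on average, and put $\eta=1/200$. Let $\ell\le1$ be a length. Apply the definition to $U=\{\ell<\eta\}$. For each ultrafilter $p$ we get a length $\theta$ such that every $A\in p$ carries some $\sigma\in\mathrm{Prob}(A)$ with
$$\sum_x\sigma(x)\ell_x\le\eta+\theta.\tag{7}$$

*Claim: for some $H\in\mathcal H$ we have $\ell_x<1$ on $H$ for all $x\in G$.*

Otherwise the sets $Y_H=\{x:\ell_x(v)=1\text{ for some }v\in H\}$ form a filter base. Extend it to an ultrafilter $p$ and take the corresponding $\theta$. Choose $H\in\mathcal H$ inside $\{\theta<\eta\}$, and $\sigma\in\mathrm{Prob}(Y_H)$ satisfying (7). For each $x\in\operatorname{supp}\sigma$ pick $v_x\in H$ with $\ell_x(v_x)=1$.

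Lemma 1, applied to $\sum_x\delta_{v_x}$, gives $\rho\in\mathrm{Prob}(H)$ with $\rho(\ell_x)\ge1/48$ for all these $x$. Integrating (7) against $\rho$ gives $1/48\le2\eta$, which is false. This proves the claim.

Applying the claim to $\min(1,\ell/\eta)$, we get $H\in\mathcal H$ with $\ell_x<\eta$ on $H$ for all $x$. Choose neighbourhoods $V_j$ whose images form a local base in $G/H$, and lengths $\lambda_j\le1$ with $\{\lambda_j<1\}\subseteq V_j$. Put $\lambda=\sum_j2^{-j}\lambda_j$. Then for every neighbourhood $V$ there is $\delta>0$ with $\{\lambda<\delta\}\subseteq VH$.

Suppose that $\{v:\ell_x(v)<1\text{ for all }x\}$ is not a neighbourhood. Choose $x_j,v_j$ with $\lambda(v_j)\le2^{-j}$ and $\ell_{x_j}(v_j)=1$. Let $p$ be an ultrafilter containing all the sets $A_k=\{x_j:j\ge k\}$, and take the corresponding $\theta$. Choose $\delta>0$ with $\{\lambda<\delta\}\subseteq\{\theta<\eta\}H$.

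Given $k$, take $\sigma\in\mathrm{Prob}(A_k)$ satisfying (7). By subadditivity, $\sum_x\sigma(x)\ell_x\le3\eta$ on $\{\lambda<\delta\}$. Hence
$$\sum_x\sigma(x)\ell_x\le3\eta+\lambda/\delta\quad\text{on }G.$$
Write $\operatorname{supp}\sigma=\{x_j:j\in J\}$ with $J$ a finite set of integers $\ge k$. Apply Lemma 1 to $\sum_{j\in J}\delta_{v_j}$ and integrate the last inequality. This gives $1/48\le3\eta+2^{2-k}/\delta$, which is false for large $k$. Since $\ell$ was arbitrary, $G$ is SIN.

**Part 2.** Suppose $G$ is not SIN. Choose a neighbourhood $U$ such that $Y_V=\{x:xVx^{-1}\not\subseteq U\}$ is nonempty for every neighbourhood $V$. Let $p$ be an ultrafilter on $G^\omega$ containing all the sets $\prod_jY_{V_j}$.

Given a length $\theta$ on $G^\omega_\square$, choose a box neighbourhood $\prod_jV_j\subseteq\{\theta<1\}$. Let $\sigma\in\mathrm{Prob}(\prod_jY_{V_j})$ have support $\{x^0,\dots,x^r\}$. For $j\le r$ pick $v_j\in V_j$ with $x^j_jv_j(x^j_j)^{-1}\notin U$, and put $v_j=e$ for $j>r$. Then $v=(v_j)$ satisfies $\sigma(X_{U^\omega}(v))=1>\theta(v)$. So $G^\omega_\square$ is not SIN on average. ∎

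## 5. The examples

For an abelian group $\Gamma$, let $E$ be the group of finite subsets of $\Gamma$ under symmetric difference. Let $G=E\rtimes\Gamma$ be the lamplighter group. Conjugation by an element with $\Gamma$-coordinate $x$ sends $v\in E$ to its translate $x+v$. A group topology on $E$ for which these translations are continuous makes $G$ a topological group with $E$ open. If $E$ is complete, so is $G$.

In §5.1 and §5.2, $\Gamma$ is a vector space over $\mathbb F_2$. A *chain* is an increasing sequence $\mathbf L=(L_n)_{n\ge0}$ of subgroups with union $\Gamma$. It defines a group norm on $E$:
$$|v|_{\mathbf L}=\sum_{n\ge0}2^{-n}|v\cap L_n|.$$
Suppose $\mathbf L,\mathbf M$ are chains with $L_n\subseteq M_n$ for all $n$, and $x\in M_j$. Then
$$|x+v|_{\mathbf L}\le|v|_{\mathbf M}\qquad\text{if }j=0\text{ or }v\cap(x+L_{j-1})=\varnothing.\tag{8}$$
Indeed, $v\cap(x+L_n)$ is empty for $n<j$ and is contained in $v\cap M_n$ for $n\ge j$.

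We topologize $E$ by an upward directed family of chains that is closed under adjoining a given $x\in\Gamma$ to every $L_n$. By (8) with $j=0$, the translations are then continuous.

**Criterion.** *Suppose that for each chain $\mathbf L$ in the family and each ultrafilter $p$ on $\Gamma$, there is a continuous group norm $\psi$ on $E$ such that each $A\in p$ carries some $\sigma\in\mathrm{Prob}(A)$ with*
$$\sigma\{x:|x+v|_{\mathbf L}>\psi(v)\}\le\psi(v)\qquad(v\in E).\tag{9}$$
*Then $G$ is SIN on average.*

*Proof.* It suffices to treat $U=\{v\in E:|v|_{\mathbf L}<\varepsilon\}$ with $0<\varepsilon\le1$. Project the given ultrafilter from $G$ to $\Gamma$ and lift the resulting probabilities. Then $(*)$ holds for the length equal to $\min(1,\psi/\varepsilon)$ on $E$ and to $1$ elsewhere. ∎

### 5.1. Proof of Theorem C

The following lemma is analogous to the local character of forking in model theory.

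**Lemma 6.** *Let $d$ be an integer-valued ultrapseudometric on a set $\Gamma$, and let $p$ be an ultrafilter on $\Gamma$. There is a nonempty $M\subseteq\Gamma$ with $|M|\le\aleph_1$ such that, for every nonempty countable $D\subseteq\Gamma$,*
$$\{x:d(x,M)\le d(x,D)\}\in p.$$

*Proof.* We may assume that no countable $M$ works. Then for each nonempty countable $C$ there is a countable $C^+$ with $d(x,C^+)<d(x,C)$ for $p$-almost all $x$. Build an increasing sequence $(C_\alpha)_{\alpha<\omega_1}$ of nonempty countable sets with $C_\alpha^+\subseteq C_{\alpha+1}$, and let $M$ be its union.

Given $D$, choose for each $z\in D$ a nearest point $z'\in M$. All the points $z'$ lie in one $C_\alpha$. For $p$-almost all $x$,
$$t:=d(x,M)<d(x,C_\alpha).$$
Suppose that for such an $x$ we had $d(x,z)<t$ with $z\in D$. The ultrametric inequality would give $d(z,z')=d(z,M)\le t$, and then $d(x,z')\le t$. This contradicts $z'\in C_\alpha$. ∎

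Let $\Gamma$ have basis $\omega\times\omega_2$ over $\mathbb F_2$. Let $\Gamma_n$ be the span of $n\times\omega_2$, so that $\Gamma_0=\{0\}$. Use the chains $(L+\Gamma_n)_n$, where $L$ ranges over the subgroups of cardinality at most $\aleph_1$. Write $|v|_L$ for the corresponding norm. The group $G$ has cardinality $\aleph_2$.

*$G$ is not SIN.* Since $\Gamma_n$ has index $\aleph_2$, for all $L$ and $n$ there is $x\notin L+\Gamma_n$. Then $|\{x\}|_L\le2^{-n}$. So every neighbourhood contains a singleton. Every singleton is conjugate to $\{0\}$, which is not the identity.

*$G$ is complete.* Let $(v_i)$ be a Cauchy net in $E$. Since $|v|_L\ge|v\cap L|$, the sets $v_i\cap L$ are eventually constant for each $L$. So $(v_i)$ converges pointwise to a set $v$ that meets each countable subgroup in a finite set. Hence $v$ is finite. By Fatou's lemma,
$$|v_i\triangle v|_L\le\liminf_j|v_i\triangle v_j|_L ,$$
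so $v_i\to v$ in $E$.

*$G$ is SIN on average.* Fix $L$ and an ultrafilter $p$ on $\Gamma$. Apply Lemma 6 to
$$d(x,y)=\min\{n:x+y\in L+\Gamma_n\}.$$
Enlarging $M$ preserves the conclusion, so we may assume that $M$ is a subgroup containing $L$, with $|M|\le\aleph_1$. Then $d(x,M)=\min\{n:x\in M+\Gamma_n\}$. We verify (9) with $\psi=|\cdot|_M$.

Let $A\in p$. Recursively choose $x_\alpha\in A$ for $\alpha<\omega_1$ so that
$$d(x_\alpha,M)\le d(x_\alpha,x_\beta)\qquad(\beta<\alpha).$$
For uncountably many $\alpha$, the number $d(x_\alpha,M)$ has the same value $j$. If $j=0$, the point mass at one of these points satisfies (9), by (8).

If $j>0$, take $2^j$ of these points. Their mutual distances are at least $j$, so their cosets $x+L+\Gamma_{j-1}$ are pairwise disjoint subsets of $M+\Gamma_j$. Let $\sigma$ be uniform on these points. By (8), the inequality $|x+v|_L>|v|_M$ forces $v$ to meet the coset of $x$. Therefore
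$$\sigma\{x:|x+v|_L>|v|_M\}\le2^{-j}|v\cap(M+\Gamma_j)|\le|v|_M .$$

By the Criterion and Theorem A, $G$ satisfies (a)–(d). Finally, $\widehat G=G$, the map $x\mapsto\delta_x$ is UEB continuous, and the UEB topology is finer than the weak\* topology. So (a) implies that (Q) fails. ∎

### 5.2. Proof of Theorem D

By a theorem of Vojtáš [V], a free ultrafilter $p$ on a countable set $I$ is rapid if and only if for every nonnegative $w\in c_0(I)$ some $A\in p$ has $\sum_{i\in A}w(i)<\infty$. Rapid ultrafilters exist under the continuum hypothesis. Miller [M] proved that there are none in Laver's model.

Let $\Gamma$ be countably infinite, and use all chains of finite subgroups. For such a chain put $j(x)=\min\{n:x\in L_n\}$. Then $|v|_{\mathbf L}=\sum_{x\in v}2^{1-j(x)}$, and $2^{1-j}\in c_0(\Gamma)$. Conversely, if $w\in c_0(\Gamma)$ and $0\le w\le1$, then $w\le2^{1-j}$ for any chain with $L_n\supseteq\{w>2^{-n}\}$. So the topology of $E$ is defined by the functions
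$$v\mapsto\sum_{x\in v}w(x),\qquad 0\le w\in c_0(\Gamma).$$
Every neighbourhood contains a singleton, so the countable group $G$ is not SIN.

*Suppose there is a rapid ultrafilter $p$ on $\Gamma\subseteq G$.* Let $U=\{v\in E:0\notin v\}$. Given a length $\theta$, choose $0\le w\in c_0(\Gamma)$ such that $\sum_{x\in v}w(x)<1$ implies $\theta(v)<1$. Since $p$ is free and rapid, some $A\in p$ has $\sum_{x\in A}w(x)<1$. For any $\sigma\in\mathrm{Prob}(A)$, the element $v=\operatorname{supp}\sigma$ of $E$ satisfies $\sigma(X_U(v))=1>\theta(v)$. So (d) fails.

*Suppose there is no rapid ultrafilter.* Fix a chain $\mathbf L$ and an ultrafilter $p$ on $\Gamma$. If $p$ is principal at $x$, then (9) holds with $\sigma=\delta_x$ and $\psi(v)=|x+v|_{\mathbf L}$.

Otherwise $j(p)$ is a free ultrafilter on $\omega$, because $j$ is finite-to-one. It is not rapid, so there is $0\le a\in c_0(\omega)$ with $\sum_{i\in j(A)}a_i=\infty$ for all $A\in p$. Put
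$$\psi(v)=|v|_{\mathbf L}+\sum_{z\in v}a_{j(z)}.$$
This is a continuous group norm on $E$.

Given $A\in p$, choose a finite $F\subseteq A$ on which $j$ is injective and $\sum_{x\in F}a_{j(x)}\ge1$. Choose $\sigma\in\mathrm{Prob}(F)$ with $\sigma(x)\le a_{j(x)}$.

If $|x+v|_{\mathbf L}>\psi(v)$, then (8) with $\mathbf M=\mathbf L$ shows that $j(x)>0$ and that $v$ contains some $z\in x+L_{j(x)-1}$. This $z$ has $j(z)=j(x)$. So the set of such $x$ has $\sigma$-measure at most $\sum_{z\in v}a_{j(z)}\le\psi(v)$. This proves (9), so (d) holds. ∎

### 5.3. A countable counterexample to (Q) in ZFC

Take $\Gamma=\mathbb Z$. As basic neighbourhoods take the subgroups $E_S=\{v:v\cap S=\varnothing\}$, where $S\subseteq\mathbb Z$ has upper Banach density zero. The group $G$ is countable and non-archimedean. It is not SIN, since each $E_S$ contains a singleton.

A Cauchy net in $E$ is eventually constant on each such $S$. Its pointwise limit is finite, because every infinite subset of $\mathbb Z$ contains an infinite set of upper Banach density zero. So $G$ is complete.

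Let $p$ be an ultrafilter on $G$, let $f\in\mathrm{LUC}(G)$, and let $\varepsilon>0$. Choose $S$ with $|f(ux)-f(x)|\le\varepsilon$ for all $u\in E_S$ and $x\in G$. Let $h:G\to\mathbb Z$ be the projection, and put
$$T=\{k\in\mathbb Z: h(x)+k\in S\text{ for $p$-almost all }x\}.$$
Every finite subset of $T$ has a translate inside $S$, so $T$ has upper Banach density zero.

If $v\in E_T$, then, $v$ being finite, $xvx^{-1}\in E_S$ for $p$-almost all $x$. Hence $|(p\star v)(f)-p(f)|\le\varepsilon$. Applying this to the right translates of $f$ shows that $x\mapsto p\star x$ is continuous on $G=\widehat G$.

Thus (Q) fails for this group, although by Theorem B its convolution is not separately UEB continuous.
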